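\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pito}{\stackrel{\pi}{\to}}
\newcommand{\Vto}{\stackrel{K}{\to}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\title{Kolmogorov equations for measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of L.~Manca's theorems on measure valued Kolmogorov equations in a Hilbert space. For a general stochastically continuous Markov semigroup, uniqueness is reduced to one application of Fubini's theorem. For semilinear stochastic equations with Lipschitz drift, the core theorem is derived from a commutation rule between translations and the Ornstein--Uhlenbeck semigroup. The drift is never regularized and the stochastic flow is never differentiated.
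\end{abstract}

\section{Introduction}

Throughout, $H$ is a real separable Hilbert space, and $C_b(H)$ is the space of bounded uniformly continuous real functions on $H$, with supremum norm $\|\cdot\|_0$. We write $\mathcal M(H)$ for the finite signed Borel measures on $H$, and $\mu(\varphi)$ for $\int_H\varphi\,d\mu$.

A semigroup $\{P_t\}_{t\ge0}$ of operators on $C_b(H)$, with $P_0=I$, is a \emph{stochastically continuous Markov semigroup} if
\begin{itemize}
\item $P_t\varphi(x)=\int_H\varphi(y)\,\pi_t(x,dy)$ for a measurable Markov transition function $\pi_t(x,\cdot)$;
\item $t\mapsto P_t\varphi(x)$ is continuous for all $\varphi\in C_b(H)$ and $x\in H$.
\end{itemize}
Its generator $K$ is defined as follows. A function $\varphi\in C_b(H)$ is in $D(K)$ if the quotients $(P_t\varphi-\varphi)/t$, $0<t<1$, are uniformly bounded and converge pointwise, as $t\to0^+$, to a function $K\varphi\in C_b(H)$.

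\begin{Definition}\label{d.sol}
A family $\{\mu_t\}_{t\ge0}\subset\mathcal M(H)$ \emph{solves the measure equation} with initial value $\mu\in\mathcal M(H)$ if $\int_0^T\|\mu_t\|_{TV}\,dt<\infty$ for all $T>0$ and
\begin{equation}\label{e.meas}
 \mu_t(\varphi)-\mu(\varphi)=\int_0^t\mu_s(K\varphi)\,ds,\qquad t\ge0,\ \varphi\in D(K).
\end{equation}
\end{Definition}

Our purpose is to reprove the three theorems of Manca \cite{M1}. We keep their numbering. The basic one is the following.

\begin{Theorem}\label{t.1}
Let $\{P_t\}_{t\ge0}$ be a stochastically continuous Markov semigroup. The adjoints $P_t^*$ form a semigroup of contractions of $(C_b(H))^*$ which leaves $\mathcal M(H)$ invariant. For $\mu\in\mathcal M(H)$ and $\varphi\in C_b(H)$, the function $t\mapsto P_t^*\mu(\varphi)$ is continuous. If $\varphi\in D(K)$, it is of class $C^1$ with derivative $P_t^*\mu(K\varphi)$. The family $\{P_t^*\mu\}_{t\ge0}$ solves the measure equation with initial value $\mu$, and every solution satisfies $\mu_t=P_t^*\mu$ for all $t\ge0$.
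\end{Theorem}

The other two concern the transition semigroup $P_t\varphi(x)=\EE\,\varphi(X(t,x))$ of
\begin{equation}\label{e.sde}
 dX=(AX+F(X))\,dt+Q^{1/2}dW,\qquad X(0)=x.
\end{equation}

\begin{Hypothesis}\label{h}
\begin{itemize}
\item[(i)] $A$ generates a strongly continuous semigroup $e^{tA}$ on $H$.
\item[(ii)] $Q$ is bounded, symmetric and nonnegative, and $Q_t=\int_0^te^{sA}Qe^{sA^*}ds$ is of trace class for all $t>0$.
\item[(iii)] $F:H\to H$ is Lipschitz.
\item[(iv)] $W$ is a cylindrical Wiener process on $H$.
\end{itemize}
\end{Hypothesis}

The Kolmogorov operator of \eqref{e.sde} is
\[
 K_0\varphi(x)=\tfrac12{\rm Tr}[QD^2\varphi(x)]+\langle x,A^*D\varphi(x)\rangle+\langle F(x),D\varphi(x)\rangle .
\]
Let $\mathcal E_A(H)$ and $\mathcal I_A(H)$ be the real vector spaces spanned by the real and imaginary parts of, respectively,
\[
 e^{i\langle x,h\rangle}\qquad\text{and}\qquad
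 \int_0^ae^{i\langle e^{sA}x,h\rangle-\frac12\langle Q_sh,h\rangle}ds,\qquad h\in D(A^*),\ a>0.
\]
To treat bounded and unbounded drifts together, we set
\[
 V\equiv1\ \text{ if $F$ is bounded},\qquad V(x)=1+|x|\ \text{ otherwise}.
\]
We define $D_V(K)\supset D(K)$ in the same way as $D(K)$, but with the quotients $(P_t\varphi-\varphi)/(tV)$, whose limit is denoted by $K\varphi/V$. For bounded $F$ the two domains coincide. The terms $\pi$-limit, $\pi$-dense and $\pi$-core are explained in Section~\ref{s.2}.

\begin{Theorem}\label{t.2}
Under Hypothesis \ref{h}, $\mathcal I_A(H)$ is $\pi$-dense in $C_b(H)$ and contained in $D_V(K)$, and $K=K_0$ on $\mathcal I_A(H)$. For each $\varphi\in D(K)$ there are $\psi_{j,n,l}\in\mathcal I_A(H)$ with
\[
 \lim_{j}\lim_{n}\lim_{l}\psi_{j,n,l}\stackrel{\pi}{=}\varphi,\qquad
 \lim_{j}\lim_{n}\lim_{l}\frac{K_0\psi_{j,n,l}}{V}\stackrel{\pi}{=}\frac{K\varphi}{V}.
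\]
In particular, if $F$ is bounded, $\mathcal I_A(H)$ is a $\pi$-core for $(K,D(K))$.
\end{Theorem}

\begin{Theorem}\label{t.3}
Assume Hypothesis \ref{h}, and let $\mu\in\mathcal M(H)$ satisfy $|\mu|(V)<\infty$. Then $\mu_t=P_t^*\mu$ is the only family in $\mathcal M(H)$ such that $\int_0^T|\mu_t|(V)\,dt<\infty$ for all $T>0$ and
\begin{equation}\label{e.meas0}
 \mu_t(\varphi)-\mu(\varphi)=\int_0^t\mu_s(K_0\varphi)\,ds,\qquad t\ge0,\ \varphi\in\mathcal I_A(H).
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{M1} these two theorems are stated with $V\equiv1$. Boundedness of $F$ is not among the hypotheses there, but it is used in the proofs, and the sequel \cite{M2} describes the results as concerning bounded $F$. For such $F$ our statements contain those of \cite{M1}.

For unbounded $F$ the unweighted statements are false. Take $H=\Rset$, $A=Q=0$ and $F(x)=x$. Then $\sin\in\mathcal I_A(H)$, but $K_0\sin=x\cos x$ is unbounded, so $\sin\notin D(K)$. Moreover, $K_0\sin$ and $K_0\cos$ are both $P_t^*\mu$-integrable only if $\mu$ has a first moment. The weight $1+|x|$ is the one used in \cite{M2}, where the test functions are those of $\mathcal E_A(H)$.
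\end{Remark}

In \cite{M1}, Theorem \ref{t.1} is proved by extending \eqref{e.meas} to time dependent test functions, through Bernstein polynomials, and inserting a solution of the backward equation. A countable $\pi$-dense set then gives uniqueness for almost every $t$. The classical resolvent argument (see \cite[Chapter 4, Section 9]{EK}) needs a growth bound in $t$, which Definition~\ref{d.sol} does not provide. We use only \eqref{e.meas} and Fubini's theorem. The computation is a dual version of the convolution argument that gives uniqueness for linear Volterra equations, as in Pr\"uss \cite[Chapter 1]{Pruss}.

The main simplification is in Theorem \ref{t.2}. The proof in \cite{M1} first constructs a core for the Ornstein--Uhlenbeck operator. It then treats $F\in C_b^2(H;H)$ by differentiating the flow, estimates the gradient of the resolvent, and finally approximates $F$ and passes to the limit in the resolvents. The later uniqueness proofs in \cite{BDR,BDRS,DFR}, which allow much rougher drifts under other assumptions, also solve a backward equation with a regularized drift. Here we keep $F$ fixed and mollify a Lipschitz element of $D(K)$ directly. The error is read off from the identity \eqref{e.comm}.

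Mollifying and estimating a commutator is the method of DiPerna and Lions \cite{DL}. Ornstein--Uhlenbeck mollifiers were used for continuity equations by Ambrosio and Figalli \cite{AF} and by Da Prato, Flandoli and R\"ockner \cite{DFR}. The latter paper, where the commutator yields a range condition, is the closest to ours in method. Both papers consider solutions with a density with respect to a Gaussian measure, and estimate the commutator by integration by parts. In our setting the commutator estimate is just a Lipschitz bound. From \cite{M1} we retain the time averages, the comparison with the linear equation, the use of Lasry--Lions approximation, and the deduction of Theorem \ref{t.3} from the other two. No result of \cite{M1} or \cite{M2} is assumed.

Section \ref{s.2} contains notation and elementary facts. Sections \ref{s.3}, \ref{s.4} and \ref{s.5} contain the proofs of Theorems \ref{t.1}, \ref{t.2} and \ref{t.3}.

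\section{Notations and preliminary results}\label{s.2}

We write $[f]$ for the Lipschitz constant of $f$. The space $C_b^1(H)$ consists of the functions in $C_b(H)$ with a bounded, uniformly continuous Fr\'echet gradient. Bounded Lipschitz functions are dense in $C_b(H)$ for $\|\cdot\|_0$. They also determine the elements of $\mathcal M(H)$, since the indicator of a closed set $\Gamma$ is the bounded pointwise limit of $(1-n\,{\rm dist}(\cdot,\Gamma))^+$.

\begin{Definition}[\cite{Priola,M1}]
For functions in $C_b(H)$, $\varphi_n\pito\varphi$ means that $\sup_n\|\varphi_n\|_0<\infty$ and $\varphi_n\to\varphi$ pointwise. An iterated $\pi$-limit is a finite succession of such limits. Each is taken with the outer indices fixed, and each belongs to $C_b(H)$.

A set $D$ is \emph{$\pi$-dense} if every function in $C_b(H)$ is an iterated $\pi$-limit of elements of $D$. A $\pi$-dense set $D\subset D(K)$ is a \emph{$\pi$-core} if every pair $(\varphi,K\varphi)$ with $\varphi\in D(K)$ is an iterated $\pi$-limit of pairs $(\psi,K\psi)$ with $\psi\in D$.
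\end{Definition}

The proof of Theorem \ref{t.2} uses two approximation results. We quote the first.

\begin{Theorem}[Lasry and Lions \cite{LL}]\label{t.LL}
If $u:H\to\Rset$ is bounded and Lipschitz and $\delta>0$, there is $g\in C_b^1(H)$ with $\|g-u\|_0\le\delta$ and $[g]\le[u]$.
\end{Theorem}

The second is a form of the usual trigonometric approximation, cf.\ \cite{DP}.

\begin{Proposition}\label{p.trig}
For $g\in C_b^1(H)$ there are $w_l\in\mathcal E_A(H)$ such that $w_l\to g$ and $Dw_l\to Dg$, boundedly and pointwise.
\end{Proposition}

\begin{proof}
Take an orthonormal basis $(e_j)$ of $H$ contained in $D(A^*)$, and put
\[
 p_l(x)=\sum_{j\le l}l\sin\big(\langle x,e_j\rangle/l\big)\,e_j .
\]
Then $p_l(x)\to x$, and the $Dp_l(x)$ are symmetric contractions converging strongly to $I$. So $g\circ p_l\to g$ and $D(g\circ p_l)\to Dg$, boundedly and pointwise. Each $g\circ p_l$ is a periodic $C^1$ function of finitely many coordinates. Take for $w_l$ a Fej\'er mean within $1/l$ of it in the $C^1$ norm.
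\end{proof}

All we need about a general semigroup is contained in the next standard fact, cf.\ \cite{Priola}. Put $J_a\varphi(x)=\int_0^aP_s\varphi(x)\,ds$.

\begin{Proposition}\label{p.J}
Let $\{P_t\}_{t\ge0}$ be a stochastically continuous Markov semigroup and let $a>0$.
\begin{itemize}
\item[(i)] If $\varphi\in C_b(H)$, then $J_a\varphi\in D(K)$ and $KJ_a\varphi=P_a\varphi-\varphi$. Also $nJ_{1/n}\varphi\pito\varphi$.
\item[(ii)] If $\varphi\in D(K)$, then $P_a\varphi-\varphi=J_aK\varphi$.
\end{itemize}
\end{Proposition}

\begin{proof}
If $|x_n-y_n|\to0$, then $J_a\varphi(x_n)-J_a\varphi(y_n)\to0$ by dominated convergence. Thus $J_a\varphi\in C_b(H)$. By Fubini's theorem,
\begin{equation}\label{e.J}
 (P_t-I)J_a=J_a(P_t-I)=J_t(P_a-I),
\end{equation}
all three being equal to $J_{a+t}-J_a-J_t$. For every $f\in C_b(H)$ we have $\|J_tf\|_0\le t\|f\|_0$, and $J_tf/t\to f$ pointwise as $t\to0^+$. Divide \eqref{e.J} by $t$ and let $t\to0^+$. The first and third members give (i). The second and third give (ii), by dominated convergence.
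\end{proof}

\section{Proof of Theorem \ref{t.1}}\label{s.3}

\subsection{The adjoint semigroup and existence of a solution}

The $P_t$ form a semigroup of contractions, hence so do their adjoints. For $\mu\in\mathcal M(H)$, the formula $\Gamma\mapsto\int_H\pi_t(x,\Gamma)\,\mu(dx)$ defines a measure of total variation at most $\|\mu\|_{TV}$. It integrates $\varphi$ to $\mu(P_t\varphi)$, so it is $P_t^*\mu$.

The function $t\mapsto\mu(P_t\varphi)$ is continuous by dominated convergence. For $\varphi\in D(K)$, integrating Proposition \ref{p.J}(ii) against $\mu$ gives
\[
 P_t^*\mu(\varphi)-\mu(\varphi)=\int_0^tP_s^*\mu(K\varphi)\,ds,
\]
with a continuous integrand. This proves everything but uniqueness.\footnote{The function $t\mapsto\|P_t^*\mu\|_{TV}$ is measurable, being a supremum of continuous functions. The same holds for $t\mapsto|P_t^*\mu|(V)$ in Section \ref{s.5}.}

\subsection{Uniqueness of the solution}

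Let $\{\mu_t\}$ be a solution and put $\nu_t=\mu_t-P_t^*\mu$. Then $\{\nu_t\}$ satisfies \eqref{e.meas} with initial value $0$. In particular, $t\mapsto\nu_t(\psi)$ is continuous for $\psi\in D(K)$.

Fix $\varphi\in D(K)$ and set $m(t,s)=\nu_t(P_s\varphi)$. This function is continuous in $s$. It is measurable in $t$, being the limit of the continuous functions $t\mapsto\nu_t(nJ_{1/n}P_s\varphi)$. Hence it is jointly measurable. It is integrable on bounded sets, because $|m(t,s)|\le\|\varphi\|_0(\|\mu_t\|_{TV}+\|\mu\|_{TV})$.

For $0<t<T$, write \eqref{e.meas} at time $t$ for the test function $J_{T-t}\varphi$. By Proposition \ref{p.J}(i),
\[
 \int_0^{T-t}m(t,s)\,ds=\int_0^tm(r,T-t)\,dr-\int_0^t\nu_r(\varphi)\,dr .
\]
Integrate over $t\in(0,T)$. The left side and the first term on the right both become the integral of $m$ over the triangle $\{r,s\ge0,\ r+s\le T\}$. They cancel, leaving
\[
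 \int_0^T\!\!\int_0^t\nu_r(\varphi)\,dr\,dt=0\qquad\text{for all }T>0 .
\]
Differentiating twice gives $\nu_T(\varphi)=0$ for all $T\ge0$ and all $\varphi\in D(K)$. Every $f\in C_b(H)$ is the $\pi$-limit of $nJ_{1/n}f\in D(K)$, so $\nu_T=0$. \qed

\begin{Remark}
Neither separability nor the linear structure of $H$ was used. Theorem \ref{t.1} holds on any metric space.
\end{Remark}

\section{Proof of Theorem \ref{t.2}}\label{s.4}

We use the basic theory of equation \eqref{e.sde}, see \cite{DPZ,DP}. Under Hypothesis \ref{h} it has a unique mean square continuous mild solution
\begin{equation}\label{e.mild}
 X(t,x)=Z(t,x)+\int_0^te^{(t-s)A}F(X(s,x))\,ds,
\end{equation}
where $Z(t,x)=e^{tA}x+\int_0^te^{(t-s)A}Q^{1/2}dW(s)$. The solution is a Markov process. By Gronwall's lemma, for $t\le T$,
\begin{equation}\label{e.gron}
 \EE|X(t,x)-X(t,y)|\le C_T|x-y|,\qquad \EE\,V(X(t,x))\le C_TV(x),
\end{equation}
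and the same bounds hold for $Z$. Thus $P_t$ and the Ornstein--Uhlenbeck semigroup $R_tf(x)=\EE f(Z(t,x))$ preserve bounded Lipschitz functions, and by density they preserve $C_b(H)$. Both are stochastically continuous Markov semigroups. Note also that $F/V$ is bounded and Lipschitz.

In this section $0<t\le1$, and $C$ denotes constants independent of $t$, of the point of $H$, and of the index $n$. For functions in $D_V(K)$ we write $\varphi_n\Vto\varphi$ when $\varphi_n\pito\varphi$ and $K\varphi_n/V\pito K\varphi/V$.

\subsection{The Ornstein--Uhlenbeck semigroup with a frozen drift}

Let $\tau_zf=f(\cdot+z)$. For $k\in H$ put
\[
 \Delta_t^k=\frac{R_t\tau_{tk}-I}{t},\qquad\text{that is,}\qquad
 \Delta_t^kf(x)=\frac{\EE f(Z(t,x)+tk)-f(x)}{t}.
\]
Clearly
\begin{equation}\label{e.lip}
 \|\Delta_t^kf-\Delta_t^{k'}f\|_0\le[f]\,|k-k'| .
\end{equation}
Since $Z(s,x+z)=Z(s,x)+e^{sA}z$, we have $\tau_zR_s=R_s\tau_{e^{sA}z}$. This gives the commutation rule
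\begin{equation}\label{e.comm}
 \Delta_t^k\,R_s\tau_z=R_s\tau_z\,\Delta_t^{\kappa},\qquad
 \kappa=e^{sA}k-\frac{e^{tA}z-z}{t}.
\end{equation}
Indeed, $R_t\tau_{tk}R_s\tau_z$ and $R_s\tau_zR_t\tau_{t\kappa}$ are both equal to $R_{t+s}\tau_{z+te^{sA}k}$.

On Lipschitz functions, $K$ can be computed with the drift frozen at the starting point.

\begin{Lemma}\label{l.freeze}
Let $f$ be bounded and Lipschitz, and put
\[
 r_t(x)=\frac{P_tf(x)-f(x)}{t}-\Delta_t^{F(x)}f(x).
\]
Then $|r_t|\le C[f]V$, and $r_t\to0$ pointwise as $t\to0^+$.
\end{Lemma}

\begin{proof}
By \eqref{e.mild},
\[
 |r_t(x)|\le\frac{[f]}{t}\int_0^t\EE\big|e^{(t-s)A}F(X(s,x))-F(x)\big|\,ds .
\]
The integrand is at most $CV(x)$ by \eqref{e.gron}. It is also at most $C\,\EE|X(s,x)-x|+|e^{(t-s)A}F(x)-F(x)|$, which tends to $0$ with $t$, uniformly in $s\le t$.
\end{proof}

\subsection{Time averages of smooth functions}

Put $M_af=\frac1a\int_0^aR_sf\,ds$. Since $R_se^{i\langle\cdot,h\rangle}(x)=e^{i\langle e^{sA}x,h\rangle-\frac12\langle Q_sh,h\rangle}$, the space $\mathcal I_A(H)$ is spanned by the functions $M_aw$ with $a>0$ and $w\in\mathcal E_A(H)$. Formula \eqref{e.J}, applied to $R_t$, gives
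\begin{equation}\label{e.M}
 \|(R_t-I)M_af\|_0\le\frac{2t}{a}\|f\|_0,\qquad f\in C_b(H).
\end{equation}

\begin{Proposition}\label{p.smooth}
Let $a>0$, $g\in C_b^1(H)$ and $\psi=M_ag$. Then $\psi\in D_V(K)$ and
\begin{equation}\label{e.KM}
 K\psi(x)=\lim_{t\to0^+}\Delta_t^{F(x)}\psi(x)=\frac{R_ag(x)-g(x)}{a}+\langle F(x),D\psi(x)\rangle .
\end{equation}
Moreover, $K=K_0$ on $\mathcal I_A(H)$, and there are $\psi_l\in\mathcal I_A(H)$ with $\psi_l\Vto\psi$.
\end{Proposition}

\begin{proof}
We have $\psi\in C_b^1(H)$, with
\begin{equation}\label{e.DM}
 D\psi(x)=\frac1a\int_0^ae^{sA^*}\,\EE\,Dg(Z(s,x))\,ds ,
\end{equation}
and
\[
 \Delta_t^k\psi(x)=\frac{R_t\psi(x)-\psi(x)}{t}+\int_0^1\EE\big\langle k,D\psi(Z(t,x)+\theta tk)\big\rangle\,d\theta .
\]
Take $k=F(x)$. By \eqref{e.M} this expression is bounded by $CV(x)$. By Proposition \ref{p.J}(i) for $R_t$, it tends to the right side of \eqref{e.KM}, whose quotient by $V$ is in $C_b(H)$. Lemma \ref{l.freeze} now gives $\psi\in D_V(K)$ and \eqref{e.KM}.

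Next let $w=e^{i\langle\cdot,h\rangle}$ with $h\in D(A^*)$, and put $h_s=e^{sA^*}h$. Then
\[
 \partial_sR_sw=\big(i\langle x,A^*h_s\rangle-\tfrac12\langle Qh_s,h_s\rangle\big)R_sw
 =\tfrac12{\rm Tr}[QD^2R_sw]+\langle x,A^*DR_sw\rangle .
\]
As $h_s$ is continuous in the graph norm of $A^*$, the operator on the right commutes with integration over $s\in[0,a]$. Hence
\[
 K_0M_aw=\frac{R_aw-w}{a}+\langle F,DM_aw\rangle .
\]
By \eqref{e.KM} and linearity, $K=K_0$ on $\mathcal I_A(H)$.

Finally, put $\psi_l=M_aw_l$, with $w_l$ given by Proposition \ref{p.trig}. Dominated convergence in \eqref{e.KM} and \eqref{e.DM} shows that $\psi_l\Vto\psi$.
\end{proof}

\subsection{Mollification of Lipschitz elements of $D(K)$}

The following proposition is the heart of the proof.

\begin{Proposition}\label{p.key}
Let $u\in D(K)$ be Lipschitz. There are $v_n\in C_b^1(H)$ such that $M_{1/n}v_n\Vto u$.
\end{Proposition}

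\begin{proof}
Choose increasing finite dimensional subspaces $H_n\subset D(A)$ with dense union, and let $\Pi_n$ be the orthogonal projection onto $H_n$. Let $\xi$ be $\varepsilon_n$ times a standard Gaussian vector of $H_n$, where $\varepsilon_n\in(0,1]$ is so small that
\[
 \EE|\xi|+\EE|A\xi|\le1/n .
\]
Let $\sigma$ be uniform on $[0,1/n]$, with $\xi$, $\sigma$ and $W$ independent. For $x\in H$ and $f\in C_b(H)$ put
\[
 Y=Z(\sigma,x)+\xi,\qquad \bar f=\EE\,\tau_\xi f,\qquad S_nf=M_{1/n}\bar f=\EE\,R_\sigma\tau_\xi f ,
\]
so that $S_nf(x)=\EE f(Y)$. We omit the index $n$ on $\xi$, $\sigma$, $Y$ and $\bar f$. We have $\EE\,V(Y)\le CV(x)$, and $\EE|Y-x|\to0$ as $n\to\infty$. In particular $S_nf\pito f$.

By Theorem \ref{t.LL}, choose $g_n\in C_b^1(H)$ with
\[
 \|g_n-u\|_0\le\varepsilon_n/n^2,\qquad[g_n]\le[u].
\]
Set $v_n=\bar g_n\in C_b^1(H)$ and $\psi_n=M_{1/n}v_n=S_ng_n$. Then $\psi_n\pito u$.

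Fix $n$ and $x$, and write $k=F(x)$. By \eqref{e.KM}, $K\psi_n(x)$ is the limit, as $t\to0^+$, of
\[
 \Delta_t^kS_nu(x)+\Delta_t^kS_n(g_n-u)(x).
\]
We estimate the two terms separately.

\smallskip\noindent\emph{Step 1: the commutator.}
Averaging \eqref{e.comm} over $(s,z)=(\sigma,\xi)$ gives
\[
 \Delta_t^kS_nu(x)=\EE\big[(\Delta_t^\kappa u)(Y)\big],\qquad\text{where }|\kappa-e^{\sigma A}k|\le C|A\xi| .
\]
By \eqref{e.lip}, replacing $\kappa$ with $F(Y)$ costs at most $[u]\,\EE|\kappa-F(Y)|$. Since $u\in D(K)$, Lemma \ref{l.freeze} shows that $\Delta_t^{F(y)}u(y)$ is bounded by $CV(y)$ and tends to $Ku(y)$. Dominated convergence therefore yields
\begin{equation}\label{e.step1}
 \limsup_{t\to0^+}\big|\Delta_t^kS_nu(x)-S_nKu(x)\big|\le[u]\,\EE\big|e^{\sigma A}k-F(Y)\big|+\frac Cn .
\end{equation}

\smallskip\noindent\emph{Step 2: the remainder.}
Let $f=g_n-u$, so that $[\bar f]\le[f]\le2[u]$. For $z\in H_n$, the derivative of the density of $\xi$ in the direction $z$ has $L^1(H_n)$ norm at most $|z|/\varepsilon_n$. Hence $\|\tau_z\bar f-\bar f\|_0\le\|f\|_0|z|/\varepsilon_n$. Using this with $z=t\Pi_nk$, we get
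\[
 \|\tau_{te^{\sigma A}k}\bar f-\bar f\|_0\le2t[u]\,|e^{\sigma A}k-\Pi_nk|+t\|f\|_0|k|/\varepsilon_n .
\]
On the other hand, $\tau_{tk}R_\sigma=R_\sigma\tau_{te^{\sigma A}k}$ gives
\[
 t\Delta_t^kS_nf=(R_t-I)M_{1/n}\bar f+\EE\,R_{t+\sigma}\big(\tau_{te^{\sigma A}k}\bar f-\bar f\big).
\]
The first term has norm at most $2nt\|f\|_0$ by \eqref{e.M}. Since $\|f\|_0\le\varepsilon_n/n^2$, it follows that
\begin{equation}\label{e.step2}
 \|\Delta_t^kS_nf\|_0\le2[u]\,\EE\big|e^{\sigma A}k-\Pi_nk\big|+\frac{2+|k|}{n}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Adding \eqref{e.step1} and \eqref{e.step2}, we obtain
\begin{multline*}
 |K\psi_n(x)-S_nKu(x)|\le[u]\,\EE\big|e^{\sigma A}F(x)-F(Y)\big|\\
 +2[u]\,\EE\big|e^{\sigma A}F(x)-\Pi_nF(x)\big|+\frac{CV(x)}{n}.
\end{multline*}
The right side is at most $CV(x)$. It tends to $0$ as $n\to\infty$, because $\sigma\le1/n$, $\EE|Y-x|\to0$ and $\Pi_n\to I$ strongly. Since $S_nKu\pito Ku$, we conclude that $\psi_n\Vto u$.
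\end{proof}

\subsection{Conclusion of the proof}

Proposition \ref{p.smooth} shows that $\mathcal I_A(H)\subset D_V(K)$ and that $K=K_0$ there.

Let $\varphi\in D(K)$. Choose Lipschitz functions $f_j$ with $\|f_j-\varphi\|_0\le j^{-2}$, and put $u_j=jJ_{1/j}f_j$. These functions are Lipschitz by \eqref{e.gron}. By Proposition~\ref{p.J}(i) they lie in $D(K)$ and satisfy
\[
 \|u_j-jJ_{1/j}\varphi\|_0\le j^{-2},\qquad\|Ku_j-j(P_{1/j}\varphi-\varphi)\|_0\le2/j .
\]
Hence $u_j\Vto\varphi$. Proposition \ref{p.key} provides $\psi_{j,n}=M_{1/n}v_{j,n}$, with $v_{j,n}\in C_b^1(H)$, such that $\psi_{j,n}\Vto u_j$ as $n\to\infty$. Proposition \ref{p.smooth} provides $\psi_{j,n,l}\in\mathcal I_A(H)$ such that $\psi_{j,n,l}\Vto\psi_{j,n}$ as $l\to\infty$. This is the required sequence.

Finally, every $f\in C_b(H)$ is a $\pi$-limit of elements of $D(K)$, so one more index shows that $\mathcal I_A(H)$ is $\pi$-dense. \qed

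\section{Proof of Theorem \ref{t.3}}\label{s.5}

By \eqref{e.gron}, $|P_t^*\mu|(V)\le C_T|\mu|(V)$ for $t\le T$. The same estimate allows us to use $V$ as the dominating function in the proof of Proposition \ref{p.J}(ii), which therefore holds for all $\varphi\in D_V(K)$. In particular,
\[
 P_t\varphi(x)-\varphi(x)=\int_0^t\EE\,K_0\varphi(X(s,x))\,ds,\qquad\varphi\in\mathcal I_A(H).
\]
Integrating against $\mu$ shows that $\{P_t^*\mu\}$ satisfies \eqref{e.meas0}.

Conversely, let $\{\mu_t\}$ be as in the statement. Since $s\mapsto|\mu_s|(V)$ is locally integrable, dominated convergence shows that the identity
\[
 \mu_t(\psi)-\mu(\psi)=\int_0^t\mu_s(K\psi)\,ds
\]
is preserved under limits $\psi_n\Vto\psi$. It holds on $\mathcal I_A(H)$ by \eqref{e.meas0}, so the three limits of Theorem \ref{t.2} extend it to $D(K)$. As $V\ge1$, the family $\{\mu_t\}$ is a solution in the sense of Definition \ref{d.sol}. By Theorem \ref{t.1}, $\mu_t=P_t^*\mu$ for all $t\ge0$. \qed

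\end{document}
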